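# Stability, instability and attenuation of solitary waves in a liquid with gas bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitary waves of the Kudryashov–Sinelshchikov equation are considered at all amplitudes, with no use of a Hamiltonian structure. A necessary and sufficient condition for spectral stability is proved. In a range of coefficients that includes the ideal liquid, stability is lost at exactly one critical speed. Stable waves are shown to survive perturbations of size $\delta$ for times of order $\delta^{-3}$, and spectrally unstable waves are shown to be nonlinearly unstable. The law of attenuation by weak viscosity and heat transfer is obtained with an error estimate on the whole dissipative time scale.

## 1. Introduction

Gas bubbles make a liquid strongly nonlinear, dispersive and dissipative, and pressure pulses in such a mixture can travel as solitary waves. Van Wijngaarden [1] described them by the Korteweg–de Vries equation, and Nakoryakov, Sobolev and Shreiber [2] by the Burgers–Korteweg–de Vries equation.

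Kudryashov and Sinelshchikov [3] included heat transfer and obtained a third-order equation with nonlinear dispersion and nonlinear dissipation (see also [4]). They found particular solutions, among them a peaked wave, and followed the damping of pulses numerically in a second-order model. Many more travelling waves were found in [5–7]. Coclite and di Ruvo [8] studied a singular limit under a relation between the coefficients which provides an energy.

Stability conditions for solitary waves were proposed in [9] on the basis of the Grillakis–Shatah–Strauss theory [10]. That theory needs a Hamiltonian structure, which for equations of this type is known only for special coefficients [11]. Without it, the Evans function of Pego and Weinstein [12] gives a sufficient condition for instability but does not exclude complex eigenvalues. Such eigenvalues do destabilize solitary waves in other models [13].

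Our aim is to decide which solitary waves of the equation of [3] are stable, for arbitrary coefficients, and to describe their decay. The main step is to show that a quotient of the Evans function maps the first quadrant into the upper half-plane. This idea is related to the oscillation theory of Gantmacher and Krein [14]. In the nonlinear problem we use the exponential weights of [15], gauge factors as in [16], and a modified energy in the spirit of [17]. The resulting attenuation law extends the one derived formally by Ott and Sudan [18] for the Korteweg–de Vries soliton.

Section 2 presents the equation and its solitary waves. The stability criterion is proved in Section 3 and evaluated in Section 4. The nonlinear problem, with viscosity and heat transfer, is treated in Section 5.

## 2. Evolution equation for pressure waves and its solitary wave solutions

After scaling of pressure and time, the third-order equation of [3] is

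$$
v_t+G(v)_x=\mu\,(\nu(v)v_x)_x,\qquad G(v)=\frac{\alpha}{2}v^2+(1-v)v_{xx}-\frac{\beta}{2}v_x^2, \tag{1}
$$

where $\nu(v)=\sigma+\sigma_1v$ and $\mu\ge0$ measures viscosity and heat transfer. In [3],
$$\beta=\frac{(3n-1)\beta_1+3\beta_2}{2\beta_2-\beta_1}.$$
Here $n$ is the polytropic exponent, $\beta_2$ represents bubble inertia, and $\beta_1$ is proportional to the viscosity. An ideal liquid thus has $\beta=3/2$. We allow every $\alpha\ne0$ and every real $\beta$.

Let $\mu=0$. A solitary wave is a nonzero smooth solution $\varphi(x-ct)<1$ that vanishes at infinity, so that $G(\varphi)=c\varphi$. Write $\varphi=\iota r$ with $\iota=\pm1$ and $r>0$, and put

$$
w=1-\varphi,\qquad h(s)=(1-\iota s)^{\beta-1},\qquad M_j(r)=\int_0^rs^jh(s)\,ds,\qquad m=\frac{M_2}{M_1}.
$$

Multiplying the profile equation by $2w^{\beta-1}\varphi'$ and integrating, we get

$$
w^\beta\varphi'^2=2cM_1(r)-\iota\alpha M_2(r). \tag{2}
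$$

A homoclinic orbit requires $c>0$ and $\iota=\operatorname{sign}\alpha$. Since $m'>0$, there is exactly one even wave $\varphi_c$ of each amplitude $a$, where $0<a<1$ for $\alpha>0$ and $0<a<\infty$ for $\alpha<0$. Its speed is $c=|\alpha|m(a)/2$. It depends smoothly on $c$, decays like $e^{-\sqrt c|x|}$, and has a single extremum, which is nondegenerate.

For $\alpha,\beta>0$ and $a\to1$ we have $c\to\alpha/(\beta+2)$, and (2) becomes $\varphi'^2=c\varphi^2$. The family therefore ends at the peaked wave of [3] with unit height.

The results are expressed through

$$
I(c)=\int\Omega(\varphi_c)\,dx,\qquad J(c)=\int w^{\beta-1}\nu(\varphi_c)\varphi_c'^2\,dx,\qquad \Omega(v)=\int_0^v(v-s)(1-s)^{\beta-1}ds. \tag{3}
$$

For $0<\gamma<\sqrt c/2$, let $X^s$ be the space with norm $\|z\|_s=\|e^{\gamma x}z\|_{H^s}$. The unweighted $H^2$ norm is written $\|z\|_H$.

## 3. Spectral problem for solitary waves

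Linearization of (1) with $\mu=0$ in the moving frame gives $z_t=S_cz$, where

$$
S_c=\partial_x\rho^{-1}L,\qquad Lz=-(pz')'+\rho\,(c-\alpha\varphi+\varphi'')z,\qquad p=w^\beta,\quad \rho=w^{\beta-1}.
$$

Differentiation of the profile equation gives $L\varphi'=0$ and $L\partial_c\varphi=-\rho\varphi$.

**Theorem 1.** *In $X^0$, the spectrum of $S_c$ in $\operatorname{Re}\lambda\ge0$ consists of the eigenvalue $0$ and, if and only if $I'(c)<0$, one simple eigenvalue $\lambda_0>0$. The eigenvalues with $\operatorname{Re}\lambda>0$ in $L^2$ are the same. If $I'(c)\ne0$, the generalized kernel is spanned by $\varphi'$ and $\partial_c\varphi$. If $\Pi$ is the spectral projection for these eigenvalues, then for some $b>0$*

$$
\|e^{tS_c}(1-\Pi)z\|_0\le Ce^{-bt}\|z\|_0. \tag{4}
$$

The proof occupies this section.

**The semigroup.** For $\mathcal T=-w\partial^3+b_2\partial^2+b_1\partial+b_0$ and a weight $H$, integration by parts gives

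$$
\operatorname{Re}\!\int H\bar z\,\mathcal Tz=-\!\int\!\big[\tfrac32(Hw)'+Hb_2\big]|z'|^2+\tfrac12\!\int\!\big[(Hw)'''+(Hb_2)''-(Hb_1)'+2Hb_0\big]|z|^2. \tag{5}
$$

Up to lower derivatives of $z$, the function $\partial^jS_cz$ has the form $\mathcal T\partial^jz$ with $b_2=-(\beta+1+j)w'$. For the weight

$$
H_j=w^{(2\beta-1+2j)/3}e^{2\gamma x}
$$

the first bracket in (5) equals $3\gamma wH_j$. The second is asymptotic to $2\gamma(4\gamma^2-c)H_j<0$ as $|x|\to\infty$. Hence, for some $\theta_0>0$ and $x_0$,

$$
\operatorname{Re}\int H_0\bar z\,S_cz\le-\theta_0\|z\|_1^2+C\int_{|x|<x_0}|z|^2. \tag{6}
$$

The operator $S_c$ and its Hilbert adjoint have domain $X^3$. By (6) and the Lumer–Phillips theorem, $S_c$ is a bounded, relatively compact perturbation of the generator of an exponentially decaying semigroup. So its spectrum in some half-plane $\operatorname{Re}\lambda>-b'$, with $b'>0$, consists of isolated eigenvalues of finite multiplicity.

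If $(\lambda-S_c)z=F$ in this half-plane, then (6) and the equation give
$$\|z\|_1+|\lambda|\,\|z\|_{-2}\le C(\|z\|_0+\|F\|_0).$$
Interpolation yields $\|z\|_0\le C|\lambda|^{-1/3}(\|z\|_0+\|F\|_0)$. The resolvent is therefore bounded for large $|\lambda|$, and (4) follows from the Gearhart–Prüss theorem [19]. It remains to find the eigenvalues.

**The Evans function.** With $z=y'$ the eigenvalue problem is $Ly'=\lambda\rho y$. For $\operatorname{Re}\lambda>0$ the equation $k^3-ck=\lambda$ has no imaginary root. By continuation from $\lambda>0$, it has exactly one root $k$ with positive real part. For $\operatorname{Im}\lambda>0$ this root has $\operatorname{Im}k>0$, and

$$
\arg k+\arg(k-\sqrt c)+\arg(k+\sqrt c)=\arg\lambda. \tag{7}
$$

In particular $\operatorname{Re}k\ge\sqrt c$ for $\operatorname{Re}\lambda\ge0$, while the other roots have nonpositive real parts.

We use the following standard facts [12, 15, 20]. The equations

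$$
Ly'=\lambda\rho y,\qquad (L\chi)'=\lambda\rho\chi
$$

have solutions that are asymptotic to $e^{-kx}$ as $x\to+\infty$, together with their derivatives, and analytic in $\lambda$ near the closed right half-plane. The function $\psi(x)=\chi(-x)$ solves the adjoint equation. The form

$$
B(y,\psi)=yL\psi-p(\psi y''-\psi'y'),\qquad B'=\psi Ly'+y(L\psi)', \tag{8}
$$

is then a constant $D(\lambda)$. The zeros of $D$ in $\operatorname{Re}\lambda\ge0$ are the eigenvalues in $X^0$, counted with algebraic multiplicity. Those with $\operatorname{Re}\lambda>0$ are also the eigenvalues in $L^2$. At $x=0$ we have $D=yL\chi-p(\chi y''+\chi'y')$.

**Lemma 1.** *Let $A_1,A_2,A_3$ be positive and continuous on $(0,\infty)$, let $0<\vartheta=\arg\lambda\le\pi/2$, and let*

$$
u_1'=-A_1u_2,\qquad u_2'=-A_2u_3,\qquad u_3'=-\lambda A_3u_1. \tag{9}
$$

*Suppose that the arguments $\vartheta_j$ of $q_1=u_2/u_1$, $q_2=u_3/u_2$ and $q_3=\lambda u_1/u_3$ lie in $(0,\vartheta)$ for large $x$. Then this holds for all $x>0$, their sum is $\vartheta$, and each $|u_j|$ is nonincreasing. If $A_j|q_j|$ is bounded near $x=0$, then $\vartheta_j$ stays away from zero there.*

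*Proof.* Let $(x_1,\infty)$ be the largest interval on which the hypothesis holds. There $\sum\vartheta_j=\vartheta$, since $q_1q_2q_3=\lambda$. As $(\ln u_j)'=-A_jq_j$ and $\operatorname{Re}q_j>0$, the $|u_j|$ are nonincreasing. With cyclic indices,

$$
\vartheta_j'=A_j\operatorname{Im}q_j-A_{j+1}\operatorname{Im}q_{j+1}\le A_j|q_j|\,\vartheta_j.
$$

If $x_1>0$, no $u_j$ vanishes at $x_1$, and Gronwall's inequality gives $\vartheta_j(x_1)>0$ for all $j$. This contradicts maximality. The same inequality proves the last assertion. ∎

Let $f=-\iota\varphi'$, so that $Lf=0$, $f>0$ for $x>0$, $f(0)=0$ and $f'(0)>0$. Put

$$
u=\Big(y,\ -\frac{y'}f,\ p(fy''-f'y')\Big),\qquad \tilde u=\Big(\frac\chi f,\ -p(f\chi'-f'\chi),\ -L\chi\Big).
$$

These vectors satisfy (9) with coefficients $(f,\,1/(pf^2),\,\rho f)$ and $(1/(pf^2),\,f,\,\rho f)$ respectively. In both cases the three angles tend, as $x\to\infty$, to the three angles in (7). Thus Lemma 1 applies. For $\lambda>0$ all components are positive at infinity, hence for all $x>0$.

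Since $u_3(0)=-pf'y'(0)$ and $\tilde u_2(0)=pf'\chi(0)$, we obtain $y'(0)\chi(0)\ne0$ for $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$. Define

$$
W(\lambda)=\frac{D(\lambda)}{y'(0)\chi(0)}=\Big[\frac{yL\chi}{y'\chi}-p\frac{y''}{y'}-p\frac{\chi'}{\chi}\Big]_{x=0}. \tag{10}
$$

**Lemma 2.** *$\operatorname{Im}W(\lambda)>0$ for $0<\arg\lambda\le\pi/2$.*

*Proof.* For $x>0$ put $\xi=u_1/u_2$, $\zeta=\tilde u_3/\tilde u_1$ and

$$
W_x=f^{-2}\Big(\xi\zeta+\frac{u_3}{u_2}+\frac{\tilde u_2}{\tilde u_1}\Big).
$$

This is the bracket in (10), evaluated at $x$, plus the real number $2pf'/f$. By Lemma 1 each of its three terms has argument in $(-\vartheta,\vartheta)$. So $\arg W_x$ is a bounded harmonic function of $\lambda$ in the first quadrant. It vanishes for $\lambda>0$.

Let $\lambda=i\omega$ with $\omega>0$. By (9), the function $u_1\overline{\tilde u_3}-u_2\overline{\tilde u_2}+u_3\overline{\tilde u_1}$ has derivative $-(\lambda+\bar\lambda)\rho fu_1\overline{\tilde u_1}=0$. It vanishes at infinity, hence everywhere. Dividing it by $u_2\overline{\tilde u_1}$ and taking imaginary parts, we get
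$$\operatorname{Im}\frac{u_3}{u_2}+\operatorname{Im}\frac{\tilde u_2}{\tilde u_1}=-\operatorname{Im}(\xi\bar\zeta).$$
Therefore

$$
\operatorname{Im}W_x(i\omega)=2f^{-2}\operatorname{Re}\xi\,\operatorname{Im}\zeta>0. \tag{11}
$$

The maximum principle for bounded harmonic functions now gives $\arg W_x>0$ in the quadrant. Letting $x\to0$, we find $\operatorname{Im}W\ge0$ there. In this limit (11) becomes
$$\operatorname{Im}W(i\omega)=2(pf')^2\omega^{-1}\operatorname{Im}q_3(0)\operatorname{Im}\tilde q_2(0),$$
which is positive by the last assertion of Lemma 1. Strict positivity inside the quadrant follows from the strong maximum principle. ∎

Hence $D$ has no nonreal zeros in $\operatorname{Re}\lambda\ge0$. By Hopf's lemma and the Cauchy–Riemann equations, $W'(\lambda)>0$ for $\lambda>0$. It remains to find the sign of $W$ at the two ends of this half-line.

**Large $\lambda$.** The first term in (10) is positive. Set $x=\lambda^{-1/3}s$ and normalize the Cauchy data of $y$ at $s=0$ to unit length. Every limit as $\lambda\to\infty$ is a nonzero solution of $w(0)Y'''=-Y$ that is nonnegative for $s\ge0$. It must be a decaying exponential, because all other solutions oscillate with growing amplitude. The same holds for $\chi$. Thus $-y''/y'$ and $-\chi'/\chi$ tend to $+\infty$ at $x=0$, and $W\to+\infty$.

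**Small $\lambda$.** After multiplication by positive constants,
$$\iota y=\varphi+\lambda y_1+\lambda^2y_2+\dots,\qquad \iota\psi=\varphi'+O(\lambda).$$
Here $Ly_1'=\rho\varphi$ and $Ly_2'=\rho y_1$. So $y_1'=-\partial_c\varphi+\mathrm{const}\cdot\varphi'$, and $y_1$ is bounded. We integrate (8) over $x<0$ for the pair $(\varphi+\lambda y_1,\iota\psi)$ and over $x>0$ for the pair $(y_2,\varphi')$. Since $\rho\varphi'=\Omega'(\varphi)_x$, this gives

$$
D=-\lambda^2\int\rho\varphi'y_1\,dx+O(\lambda^3)=-\lambda^2I'(c)+O(\lambda^3).
$$

On the other hand,
$$u_3(0)=\lambda\int_0^\infty\rho fy,\qquad \tilde u_2(0)=\lambda\int_0^\infty f(x)\int_x^\infty\rho\chi\,ds\,dx.$$
Thus $y'(0)\chi(0)=-K\lambda^2+O(\lambda^3)$ with $K>0$, and $W(0+)=I'(c)/K$.

So $W$ has one simple positive zero if $I'(c)<0$ and none otherwise. The zero of $D$ at the origin is double if $I'(c)\ne0$. Theorem 1 is proved.

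## 4. Critical speed of solitary waves

**Theorem 2.**

*(a) If $\alpha<0$, then $I'(c)>0$ for every $\beta$ and every wave.*

*(b) If $\alpha>0$ and $\beta\ge3$, then $I'(c)>0$ for every wave.*

*(c) If $\alpha>0$ and $1\le\beta\le2$, there is $c_*\in(0,\alpha/(\beta+2))$ such that $I'(c)>0$ for $c<c_*$ and $I'(c)<0$ for $c>c_*$.*

*(d) If $\alpha>0$, $\beta\ge1$ and $a\le9/(4\beta+8)$, then $I'(c)>0$.*

*Proof.* Put $E=rM_1-M_2$. Then $m'=rhE/M_1^2$ and $\Omega(\varphi)=rM_0-M_1$. We use (2) and take $m$ as the variable of integration in (3). With $m_a=2c/|\alpha|$,

$$
I=\frac2{\sqrt{|\alpha|}}\int_0^1\frac{\Psi(m_at)\,dt}{\sqrt{t(1-t)}},\qquad \Psi(m(r))=\frac{\Omega\,w^{1-\beta/2}M_1M_2^{1/2}}{rE}. \tag{12}
$$

In this proof a dot denotes $r\,d/dr$. Set

$$
\tau=\frac{\dot w}{w},\qquad \theta=\frac{\dot h}{h}=(\beta-1)\tau,\qquad g=\frac1w=1-\tau,\qquad \ell=-(\beta+2)\tau,
$$
$$
P_j=\frac{\dot M_j}{M_j},\qquad e_0=\frac{\dot\Omega}{\Omega},\qquad e_1=\frac{\dot E}{E},\qquad d=\frac{\dot m}{m}=P_2-P_1>0.
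$$

By (12), $I'(c)>0$ whenever

$$
\Lambda=\frac{\dot\Psi}{\Psi}=e_0-e_1+P_1+\frac{P_2}2-1+\frac{2-\beta}2\,\tau \tag{13}
$$

is positive for $0<r<a$.

Let $\langle\cdot\rangle_j$ be the mean over $(0,r)$ with weight $s^jh(s)$. Then $1/e_j=\langle1-s/r\rangle_j$ and $e_1=1+P_1/d$. Integration of $(s^{j+1}h)'$ and of $(s^2(1-\iota s)h)'$ gives

$$
P_j=j+1+\langle\theta\rangle_j,\qquad P_1=\frac{2gP_2}{Z},\qquad Z=P_2+\ell>0. \tag{14}
$$

Suppose first that $\alpha<0$ and $\beta>1$. Then $h$ and $\theta$ increase, so $e_0\ge2$, $d\ge1$ and $e_1\le1+P_1$. Hence $\Lambda\ge Z/2+2\tau>0$.

In all other cases of the theorem $\theta$ is nonincreasing, so $d\le1$. For $r_2>r_1$ the ratio $h(r_2t)/h(r_1t)$ is nonincreasing in $t$. Hence the means of $t\in(0,1)$ with the weights $h(rt)$ and $(1-t)h(rt)$ are nonincreasing in $r$. These means are $1-1/e_0$ and $E/(r\Omega)$. Thus $e_0$ is nonincreasing and $e_1-e_0\le1$. From (13) and (14),

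$$
\Lambda\ge\frac{Z^2-4g\ell}{2Z}. \tag{15}
$$

For $\alpha<0$ and $-2\le\beta\le1$ we have $\ell\le0$, so $\Lambda>0$. For $\alpha>0$ we have $\ell=(\beta+2)rg$, and $P_2\ge3+\theta$ means $Z\ge3g$. This proves (d).

Now let either $\alpha<0$, $\beta<-2$, or $\alpha>0$, $\beta\ge3$. Put
$$k=\frac1{\beta+2}\le\frac15,\qquad b=\sqrt{\ell/g}=\sqrt{|\beta+2|\,r},\qquad Y=\frac{P_2}{g}.$$
Then $g=1/(1-kb^2)$. From $\dot P_j=P_j(j+1+\theta-P_j)$ we obtain
$$\dot Y=gY\big(3-(1+k)b^2-Y\big).$$
The function $Y_0=2b-b^2$ is a subsolution, because

$$
gY_0\big(3-(1+k)b^2-Y_0\big)-\dot Y_0=gb\,\big(5-6b+(2-k)b^2\big)\ge0 .
$$

As $Y(0+)=3>Y_0(0)$, we get $Y>Y_0$, that is, $Z>2gb$. By (15), $\Lambda>0$. This completes (a) and (b).

For (c), put $\Delta=\langle\theta\rangle_1-\theta\ge0$. With $\varsigma=1-s/r$, Jensen's inequality gives

$$
\Delta=|\theta|g\Big\langle\frac{\varsigma}{1+|\tau|\varsigma}\Big\rangle_1\le\frac{|\theta|g}{e_1+|\tau|}.
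$$

Also $\Delta\le|\theta|\le|\tau|$ and $P_1\le e_1$. Hence $\Delta(\Delta+P_1)\le|\theta|g$.

Let $\zeta=e_1-P_1$. We have $\dot e_1=e_1(1-\zeta)$, $\dot P_1=-P_1\Delta$ and $\dot\Delta=|\theta|g-P_1\Delta$. Therefore

$$
\ddot\zeta+e_1\dot\zeta=e_1(1-\zeta)^2+P_1\big(|\theta|g-\Delta(\Delta+P_1)\big)\ge0 .
$$

So $E\dot\zeta$ is nondecreasing. It vanishes at $r=0$, and hence $\zeta$ is nondecreasing, with $\zeta(0)=1$. Since $P_1$ is nonincreasing, so are $d=P_1/(P_1+\zeta-1)$ and $P_2=P_1+d$. Consequently
$$\Lambda=e_0-\zeta+\frac{P_2}2-1+\frac{2-\beta}2\,\tau$$
strictly decreases. It starts from $3/2$. As $r\to1$ it tends to $-\infty$ if $\beta<2$, and to $-3/2$ if $\beta=2$.

Thus $\Psi$ increases up to a point $m_0$. Beyond $m_0$, the derivative $\partial\ln\Psi/\partial\ln m=\Lambda/d$ is negative and strictly decreasing. Differentiating (12) and integrating by parts, we find that $I'(c)$ has the sign of

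$$
\Theta(m_a)=\int_0^1\Big(1-\frac{\Psi(m_at)}{\Psi(m_a)}\Big)\frac{dt}{t^{1/2}(1-t)^{3/2}}.
$$

This integral is positive for $m_a\le m_0$. For $m_a>m_0$ its integrand strictly decreases with $m_a$.

Finally, $\Theta\to-\infty$ as $a\to1$, by monotone convergence. For $\beta<2$ this holds because $\Psi(m_a)\to0$. For $\beta=2$, near $r=1$ we have $\Psi(m)-\Psi(m(1))\asymp1-r\asymp(m(1)-m)^{1/2}$, so the limiting integral diverges at $t=1$. ∎

## 5. Nonlinear evolution of solitary waves with viscosity and heat transfer

**Theorem 3.** *Let $\sigma>0$. Let $\bar c(s)$, $0\le s\le T$, be a solution of*

$$
I'(\bar c)\,\frac{d\bar c}{ds}=-J(\bar c),\qquad \bar c(0)=c_0, \tag{16}
$$

*along which $I'>0$, and let $0<\gamma<\frac12\min\sqrt{\bar c}$. There are $\kappa,b,K>0$ with the following property. If $0\le\mu\le\kappa$ and*
$$\delta=\|v_0-\varphi_{c_0}\|_H+\|v_0-\varphi_{c_0}\|_2\le\kappa,$$
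*then for $0\le t\le t_*=\min(T/\mu,\ \kappa/\delta^3)$ equation (1) has a solution*
$$v=\varphi_{c(t)}(x-\xi(t))+z(x-\xi(t),t)$$
*with initial value $v_0$, where $c$ and $\xi$ are Lipschitz and*

$$
\|z\|_H\le K(\delta+\sqrt\mu),\qquad \|z\|_2+|\xi_t-c|\le K(\delta e^{-bt}+\mu),\qquad |c(t)-\bar c(\mu t)|\le K(\delta+\mu). \tag{17}
$$

*It is the only solution with these properties.*

**Theorem 4.** *Let $\mu=0$ and $I'(c_0)<0$, and let $e$ be a real eigenfunction for $\lambda_0$. There is $\kappa>0$ such that, for every small $\delta>0$, the solution with initial value $\varphi_{c_0}+\delta e$ reaches $L^2$ distance at least $\kappa$ from all translates of $\varphi_{c_0}$ at a time $O(\ln(1/\delta))$.*

We first construct a substitute for a conserved energy.

**Lemma 3.** *There is a functional*
$$\mathcal F(v)=\int\big(A_2(v)v_{xx}^2+B(v)v_x^4+A_1(v)v_x^2+A_0(v)\big)dx$$
*such that, for small $\|v\|_H$, we have $\mathcal F\asymp\|v\|_H^2$, and the derivative of $\mathcal F$ in the direction $-G(v)_x$ is $O(\|v\|_H^5)$.*

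*Proof.* Write $v_j=\partial_x^jv$ and, in this proof, $w=1-v$. Then
$$-G(v)_x=-wv_3+(1+\beta)v_1v_2-\alpha vv_1.$$
Each term in the derivative of $\mathcal F$ contains an odd number of $x$-derivatives, at most seven. Integration by parts removes every term that is linear in its highest derivative. There remain only

$$
v_1v_3^2,\quad v_1v_2^3,\quad v_1v_2^2,\quad v_1^3,\qquad v_1^3v_2^2,\quad v_1^5,\quad v_1^7,
$$

with coefficients depending on $v$. The last three contribute $O(\|v\|_H^5)$. The coefficients of the first four are, in order,

$$
-3wA_2'-(2\beta+3)A_2,\qquad -12wB+R_1,
$$
$$
-3wA_1'-(2\beta+1)A_1+R_2,\qquad -\tfrac12\big(wA_0'''+(\beta-1)A_0''\big)-\alpha A_1,
$$

where $R_1$ and $R_2$ are determined by $A_2$ alone. We set these to zero one after another. The resulting linear equations have smooth solutions for $v<1$ with $A_2(0)=A_1(0)=A_0''(0)=1$ and $A_0(0)=A_0'(0)=0$. These values give $\mathcal F\asymp\|v\|_H^2$. ∎

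**Equation for the perturbation.** We add $-\varepsilon v_{xxxx}$ to the right side of (1) and put $\bar\mu=\mu+\varepsilon$. The new equation is semilinear parabolic in $H^2\cap X^2$. Its solution is smooth for $t>0$ and exists as long as it is bounded in this space [21]. All constants below are independent of $\varepsilon$.

Suppose $I'(c)\ne0$. The generalized kernel of the transpose of $S_c$ has a basis $\psi_1=\Omega'(\varphi_c)$, $\psi_2$ depending smoothly on $c$. Its pairing with $\varphi'$ and $\partial_c\varphi$ is nondegenerate. By the implicit function theorem, the conditions $\int\psi_iz=0$ determine $c(t)$ and $\xi(t)$ while $z$ is small. In the moving frame,

$$
z_t=S_cz+N(z)_x+(\xi_t-c)z_x+R+\mu\big(\nu(z)z_x+\sigma_1(\varphi z)_x\big)_x-\varepsilon z_{xxxx}, \tag{18}
$$

where
$$
N(z)=zz_{xx}+\tfrac\beta2z_x^2-\tfrac\alpha2z^2,\qquad R=(\xi_t-c)\varphi'-c_t\,\partial_c\varphi+\mu(\nu(\varphi)\varphi')'-\varepsilon\varphi''''.
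$$

In the estimates that follow, $\bar\mu$, $\|z\|_H$ and $\|z\|_2$ are assumed small. Differentiation of the two conditions gives

$$
|\xi_t-c|+|c_t|\le C(\bar\mu+\|z\|_H\|z\|_2). \tag{19}
$$

Since $\psi_1=O(e^{-\sqrt c|x|})$, $\int\psi_1\varphi'=0$ and $\int\psi_1\partial_c\varphi=I'(c)$, the first condition gives more precisely

$$
I'(c)\,c_t=-\mu J(c)+O(\|z\|_2^2+\mu^2+\varepsilon). \tag{20}
$$

**Weighted estimate.** Let $\mathcal E_0=\int(H_0z^2+H_2z_{xx}^2)\asymp\|z\|_2^2$. The terms of (18) contribute to $d\mathcal E_0/dt$ as follows.

- By (5) and interpolation, $S_cz$ contributes at most $-\theta_0\|z\|_3^2+C\|z\|_0^2$.
- The term $N_x$ contributes $O(\|z\|_H\|z\|_3^2)$. In $-\int(H_2z_{xx})_xN_{xx}$ only the product $zz_{xxxx}$ contains a fourth derivative, and one more integration by parts removes it.
- The terms with $\mu$ and $\varepsilon$ outside $R$ contribute at most $C\bar\mu\|z\|_3^2-\theta_0\varepsilon\|z_{xxxx}\|_0^2$.
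- By (19), the other terms and the dependence of $H_j$ on $c$ contribute $O(\bar\mu\|z\|_2+\|z\|_H\|z\|_2^2)$.

Fix a speed $c_1$, with projection $\Pi$. By (4), the quadratic form
$$V(z)=\int_0^\infty\|e^{sS_{c_1}}(1-\Pi)z\|_0^2\,ds$$
is bounded on $X^0$. It satisfies
$$\frac{dV}{dt}\le-\|(1-\Pi)z\|_0^2+C\|z\|_0\|z_t-S_{c_1}z\|_0,$$
and by (18) and (19),

$$
\|z_t-S_{c_1}z\|_0\le C(|c-c_1|+\|z\|_H+\bar\mu)\|z\|_3+C\bar\mu+\varepsilon\|z_{xxxx}\|_0 .
$$

Take $\mathcal E=\mathcal E_0+K_0V$ with $K_0$ large. For $c$ near $c_1$ we obtain, with some $\theta_1>0$,

$$
\mathcal E\asymp\|z\|_2^2,\qquad \frac{d\mathcal E}{dt}\le-\theta_1\|z\|_3^2+C\|\Pi z\|_0^2+C\bar\mu^2. \tag{21}
$$

**Unweighted estimate.** Equation (18) can be rewritten as

$$
z_t=-G(z)_x+\xi_tz_x+\mu(\nu(z)z_x)_x-\varepsilon z_{xxxx}+Q+R,
$$
$$
Q=\big(\varphi z_{xx}+\varphi''z+\beta\varphi'z_x-\alpha\varphi z+\mu\sigma_1(\varphi z)_x\big)_x .
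$$

We multiply by the variational derivative of $\mathcal F$. It equals $2A_2(z)z_{xxxx}+U$, where $\|U\|_{L^2}\le C\|z\|_{H^3}$ and $\|U\|_0\le C\|z\|_3$.

The term $-G(z)_x$ is covered by Lemma 3, and $\xi_tz_x$ contributes zero. The two dissipative terms have leading parts $-2\mu\int A_2\nu z_{xxx}^2$ and $-2\varepsilon\int A_2z_{xxxx}^2$. Since $\nu(z)\ge\sigma/2$, interpolation bounds their whole contribution by $C\bar\mu\|z\|_H^2$.

In the contributions of $Q$ and $R$, one integration by parts removes $z_{xxxx}$. The highest term becomes $-\int(\varphi A_2)_xz_{xxx}^2$. The coefficients of $Q$ are $O(e^{-\sqrt c|x|})=O(e^{2\gamma x})$, so $Q$ contributes $O(\|z\|_3^2)$. Similarly, by (19), $R$ contributes $O(\bar\mu^2+\|z\|_3^2)$. Thus

$$
\frac{d\mathcal F(z)}{dt}\le C\big(\|z\|_H^5+\bar\mu\|z\|_H^2+\|z\|_3^2+\bar\mu^2\big). \tag{22}
$$

*Proof of Theorem 3.* The case $\delta=\mu=0$ is trivial. Otherwise choose $\varepsilon t_*\le\delta+\mu$, so that $\bar\mu t_*\le T+1$.

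If $I'(c_1)>0$, Theorem 1 and the conditions on $z$ give $\|\Pi z\|_0\le C|c-c_1|\,\|z\|_0$. For $c$ near $c_1$ this term is absorbed in (21). We cover a compact neighbourhood of $\bar c([0,T])$ by finitely many such intervals and join their functionals by a partition of unity in $c$. This adds a term $O(|c_t|\,\|z\|_2^2)$, which is also absorbed. Hence

$$
\|z\|_2\le C(\delta e^{-bt}+\bar\mu),\qquad \int_0^t\|z\|_3^2\,ds\le C(\delta^2+\bar\mu^2t). \tag{23}
$$

Suppose that up to some time $t\le t_*$ the speed stays in this neighbourhood and $\|z\|_H+\|z\|_2\le K(\delta+\sqrt{\bar\mu})$. If $\kappa$ is small in terms of $K$, then

$$
\int_0^t\|z\|_H^3\,ds\le4K^3\big(\kappa+(T+1)\sqrt{\bar\mu}\big)\le1 .
$$

Gronwall's inequality, (22) and (23) give $\|z\|_H^2\le C(\delta^2+\bar\mu)$, with $C$ independent of $K$. Likewise (20) and (23) give $|c(t)-\bar c(\mu t)|\le C(\delta+\mu)$. For large $K$ and small $\kappa$ the assumptions are thus improved, so they hold up to $t_*$.

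Now let $\varepsilon\to0$. The functions $c$ and $\xi$ are uniformly Lipschitz, $z$ is bounded in $H^2\cap X^2$, and $z_t$ is bounded in $H^{-2}$. A subsequence converges in $C([0,t_*];H^1_{\rm loc})$. The limit solves (1) and satisfies (17).

For uniqueness, let two such solutions agree at some time. For a short time afterwards, both are small $H^2$ perturbations $z_1,z_2$ of the modulated wave of the first solution. The function $y=-\int_x^\infty(z_1-z_2)$ belongs to $X^3$ and satisfies

$$
y_t=\rho^{-1}Ly_x+(\xi_t-c)y_x+N(z_1)-N(z_2)+\mu\Big(\nu\big(\varphi+\tfrac{z_1+z_2}2\big)y_x\Big)_x .
$$

Multiply by $H_{-1}y$ and integrate. By (5), the first two terms give at most $-\theta_0\|y\|_1^2+C\|y\|_0^2$. After integration by parts, the others give $O\big((\|z_1\|_H+\|z_2\|_H+\mu)\|y\|_1^2\big)$. Gronwall's inequality yields $y=0$. ∎

*Proof of Theorem 4.* Let $e^*$ be the eigenfunction of the transpose for $\lambda_0$, with $\int e^*e=1$. Both $e$ and $e^*$ decay exponentially at both ends, and $\int e^*\varphi_{c_0}'=0$. Take $\varepsilon\le\delta^3$, $c_1=c_0$ and $\eta=\int e^*z$. Then $\eta(0)=\delta$, and

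$$
\eta_t=\lambda_0\eta+O\big((|c-c_0|+\|z\|_H)\|z\|_2+\varepsilon\big),\qquad \|\Pi z\|_0\le C|\eta|+C|c-c_0|\,\|z\|_0 .
$$

Put $\mathcal H=K_1\eta^2-\mathcal E$ with $K_1$ large, so that $\mathcal H(0)>0$. Consider the interval of time on which
$$\mathcal H\ge0,\qquad \|z\|_H+|c-c_0|\le K\eta,\qquad \delta/2\le\eta\le\eta_0,$$
where $K$ is large and $\eta_0$ is small in terms of $K$.

On this interval $\|z\|_2\le C\eta$, and hence $\eta_t\ge\lambda_0\eta/2$. By (21), $\mathcal H_t\ge\theta_2(\eta^2+\|z\|_3^2)$ with $\theta_2>0$. So $\mathcal H$ stays positive and $\int_0^t\|z\|_3^2\le C\eta^2$. Integration of (22) and (19) now gives $\|z\|_H\le C\eta$ and $|c-c_0|\le C\eta^2$, with $C$ independent of $K$.

The interval can therefore end only when $\eta=\eta_0$. This happens by the time $2\lambda_0^{-1}\ln(\eta_0/\delta)$. These statements pass to the limit $\varepsilon\to0$ as before, and uniqueness is proved in the same way.

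At the final time, suppose that $\|v-\varphi_{c_0}(\cdot-x_1)\|_{L^2}=d_0\le\eta_0$. Then $|x_1-\xi|\le C\eta_0$, and $z=(\xi-x_1)\varphi_{c_0}'+O(d_0+\eta_0^2)$ in $L^2$. Pairing with $e^*$ gives $\eta_0\le C(d_0+\eta_0^2)$. Thus $d_0$ is at least a fixed multiple of $\eta_0$. ∎

If $\nu>0$ on the range of the initial wave, then $\bar c$ decreases. For small $c$,
$$I\sim\frac{12c^{3/2}}{\alpha^2},\qquad J\sim\frac{24\sigma c^{5/2}}{5\alpha^2},$$
and (16) reduces to $d\bar c/ds=-4\sigma\bar c^{\,2}/15$, the law of [18]. In particular $\bar c$ does not reach zero in finite time. For such waves $T$ can be taken arbitrarily large throughout the stable ranges of Theorem 2.

## 6. Conclusion

For every $\alpha\ne0$ and every $\beta$, a smooth solitary wave of the Kudryashov–Sinelshchikov equation is spectrally stable exactly when $I'(c)\ge0$. Oscillatory instability never occurs. If $I'(c)<0$, the wave is nonlinearly unstable. If $I'(c)>0$, it persists for times of order $\delta^{-3}$, and under weak viscosity and heat transfer it decays according to (16), with the errors (17).

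For $\alpha>0$ and the ideal-liquid value $\beta=3/2$ there is a single critical speed, and all smooth waves close to the peaked wave of [3] are unstable. The critical amplitude exceeds $9/14$. This is outside the weakly nonlinear range in which the equation was derived, so the instability is a property of the model and need not be one of the real mixture.

Two questions remain open. At $\mu=0$ we have not proved nonlinear stability for all time. For $\alpha>0$ we have not determined the sign of $I'$ when $\beta<1$, or when $2<\beta<3$ and $a>9/(4\beta+8)$, although Theorems 1, 3 and 4 apply there as well.
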